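\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{ex}[lem]{Example}
\DeclareMathOperator{\stab}{stab}
\DeclareMathOperator{\cl}{cl}
\newcommand{\IS}{\mathcal I_{\mathfrak S}}
\newcommand{\PS}{\mathcal P_{\mathfrak S}}

\begin{document}
\title[Finite matroid models for $G$-semimatroids]{Finite matroid models for $G$-semimatroids and the Cohen--Macaulay property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
D'Al\`i and Delucchi proved that a refined group action on a semimatroid has Cohen--Macaulay quotient posets of independent sets and of flats, in every characteristic not dividing a certain integer $\delta$. We give a short proof, with no induction on the rank. Reducing the ground set modulo $\delta$ presents the first poset as the quotient of a finite matroid by a group whose order is a power of $\delta$, so averaging applies. The second poset is a homotopy retract of the first. We also give short proofs of their theorems on invariant rings and on decoupled actions.
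\end{abstract}

\section{Introduction}

\subsection{Background}
The independence complex and the lattice of flats of a finite matroid are Cohen--Macaulay \cite{BjM,Folk}. For toric arrangements, the corresponding objects are the arithmetic independence poset \cite{Lenz,Martino} and the poset of layers. Pagaria and Paolini \cite{PP} found that both can fail to be Cohen--Macaulay in positive characteristic.

\subsection{Motivation and context}
Delucchi and Riedel \cite{DR} model such posets as the quotients $\IS$ and $\PS$ of the independent sets and the flats of a semimatroid by a group action $\mathfrak S$. In this setting D'Al\`i and Delucchi \cite{DD} obtained the result we refer to as the main theorem: \emph{if $\mathfrak S$ is refined, then $\IS$ and $\PS$, with their minima removed, are Cohen--Macaulay in characteristic $0$ and in every characteristic not dividing an explicit number $\delta_{\mathfrak S}$.}

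Their proof, the only one we know of, works one independent set at a time. It introduces decoupled actions, shells their orbit complexes, and studies how refinedness and $\delta_{\mathfrak S}$ behave under minors. These ingredients are assembled by three inductions, each using a poset fiber theorem.

Quotients by finite groups are much easier, since one can average over the group. This is the classical transfer \cite[Chapter III]{Bredon}; see Reiner \cite{Reiner} for Cohen--Macaulay quotients of balanced complexes.

\subsection{Aim and results}
We show that the infinite group can be replaced by a finite one in a single global step. Put $\delta=\delta_{\mathfrak S}$ and identify elements of the ground set that differ by an element of $\delta G$. The independent sets then become those of a finite matroid $M$, and
\[
\IS\cong M/(G/\delta G)
\]
(Theorem \ref{thm:model}). One transfer proves the main theorem for $\IS$ (Theorem \ref{thm:I}), and the carrier lemma passes it on to $\PS$ (Theorem \ref{thm:P}).

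We also reprove the two other principal results of \cite{DD}, although Theorems \ref{thm:I} and \ref{thm:P} need neither. Taking invariants of face rings corresponds to taking translative quotients (Theorem \ref{thm:inv}). Decoupled quotients preserve the homotopy Cohen--Macaulay property; in fact they are retracts, and the group need not be abelian (Theorem \ref{thm:dec}).

The finite model and the retraction for decoupled actions are the new points. The subgroups $H_B$ below, and the ideas of using a transfer and of comparing $\IS$ with $\PS$ through the closure map, come from \cite{DD}. No result of \cite{DD} is used in the proofs of our theorems.

\subsection{Application: Abelian arrangements}
Essential linear, toric and elliptic arrangements give refined actions, as explained in \cite[Section 9]{DD}. We do not repeat that translation, nor the Tutte polynomial formulas of \cite{DD}. We do use the finite model to explain the torsion found in \cite{PP}.

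\subsection{Structure of the paper}
Sections \ref{sec:act} and \ref{sec:top} contain four elementary lemmas. Sections \ref{sec:inv} and \ref{sec:dec} treat invariant rings and decoupled actions. The main theorem is proved in Section \ref{sec:semi}, which can be read right after Section \ref{sec:top}. Section \ref{sec:ex} contains the example.

\section{Group actions on posets}\label{sec:act}

Let a group $G$ act on a poset $P$ by automorphisms. On the set $P/G$ of orbits, put $Gp\le Gq$ if $gp\le q$ for some $g\in G$. The action is \emph{translative} if $gp=p$ whenever $p$ and $gp$ have a common upper bound. The following basic fact also appears in \cite[Section 2]{DD}.

\begin{lem}\label{lem:low}
If the action is translative, then $P/G$ is a poset and the quotient map $P_{\le p}\to(P/G)_{\le Gp}$ is an isomorphism for every $p\in P$.
\end{lem}
\begin{proof}
The map is onto by definition. If $x,y\le p$ and $gx\le y$, then $x,gx\le p$, so $x=gx\le y$. Thus $Gx\le Gy$ is equivalent to $x\le y$ for $x,y\in P_{\le p}$. This gives both the isomorphism and the antisymmetry of $P/G$.
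\end{proof}

We identify a simplicial complex with its poset of faces, including $\emptyset$. An action on a complex is translative exactly when no face contains two distinct vertices of one orbit (cf.\ \cite[Lemma 2.4]{DD2}). In that case the stabilizer of a face fixes it pointwise.

The next lemma lets us move the vertices of a face independently.

\begin{lem}\label{lem:move}
Let $G$ act on a set, and let $B$ be a finite subset. For $b\in B$ let $H_b\le G$ fix $B\setminus b$ pointwise, and suppose that $H_b$ and $H_c$ commute elementwise for $b\ne c$. Let $H$ be the subgroup generated by the $H_b$. For every family $(g_b)_{b\in B}$ in $H$ there is a single $h\in H$ with $hb=g_bb$ for all $b\in B$.
\end{lem}
\begin{proof}
Write $g_b=h_bk_b$ with $h_b\in H_b$ and $k_b\in\prod_{c\ne b}H_c$, and put $h=\prod_b h_b$. Since $k_b$ and all $h_c$ with $c\neq b$ fix $b$, we have $g_bb=h_bb=hb$.
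\end{proof}

\section{Topological aspects}\label{sec:top}

Topological terms applied to a poset refer to its order complex, whose dimension is the length $\ell$ of the poset. Here $\ell(\emptyset)=-1$, being $(-1)$-connected means being nonempty, and lower connectivity is no condition. If $P$ has a minimum, $\overline P$ is $P$ without it. Throughout, $R$ is a commutative ring.

\subsection{Cohen--Macaulay posets}
Adjoin a new minimum and a new maximum to a poset of finite length. The original poset is \emph{Cohen--Macaulay over $R$} if every open interval $J$ of the enlarged one has $\widetilde H_i(J;R)=0$ for $i<\ell(J)$. It is \emph{homotopy Cohen--Macaulay} if every such $J$ is $(\ell(J)-1)$-connected. These conditions are equivalent to the usual ones on links \cite[Section 11]{BjT}.

In particular, a simplicial complex $\Sigma$ is homotopy Cohen--Macaulay if and only if $\overline\Sigma$ is. Both mean that $\Sigma_{>\sigma}$, the subdivided link of $\sigma$, is $(\ell(\Sigma_{>\sigma})-1)$-connected for every $\sigma\in\Sigma$.

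We use three classical facts.
\begin{itemize}
\item[(F1)] If $M$ is the independence complex of a finite matroid of rank $r$ and $\sigma\in M$, then $M_{>\sigma}$ is $(r-|\sigma|-2)$-connected \cite{BjM}.
\item[(F2)] An open interval in the lattice of flats of a finite matroid, for instance in a Boolean lattice, has reduced homology only in its top degree, with any coefficients \cite{Folk,BjM}.
\item[(F3)] (Carrier lemma, \cite[Lemma 10.1]{BjT}.) Assign a subspace $C(c)$ of a space $T$ to each nonempty face $c$ of a complex $\Delta$, preserving inclusions. If each $C(c)$ is $(\dim c-1)$-connected, then some continuous map $\Delta\to T$ sends each $c$ into $C(c)$. If each $C(c)$ is contractible, then any two such maps are homotopic.
\end{itemize}

\subsection{Two surjections in homology}
Both lemmas below are standard (cf.\ \cite{Bredon} and \cite{BWW}, respectively). We prove the forms we need.

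\begin{lem}\label{lem:transfer}
Let a finite group $\Gamma$, of order invertible in $R$, act translatively on a poset $A$, and let $a\in A$. Then the quotient map $A_{>a}\to(A/\Gamma)_{>\Gamma a}$ is onto in reduced homology over $R$.
\end{lem}
\begin{proof}
Let $c$ be a finite, possibly empty, chain of $(A/\Gamma)_{>\Gamma a}$. By Lemma \ref{lem:low}, the chain $\{\Gamma a\}\cup c$ has exactly one lift to $A$ for each representative of its top element. So its lifts form one $\Gamma$-orbit, and those starting at $a$ form one orbit of $K=\stab(a)$. Hence
\[
t(c)=\sum_{\gamma\in K}\gamma\tilde c
\]
does not depend on the lift $\tilde c\subseteq A_{>a}$ of $c$. Faces of $\tilde c$ lift the corresponding faces of $c$, so $t$ is a map of augmented chain complexes. Following $t$ by the quotient map gives multiplication by the unit $|K|$.
\end{proof}

\begin{lem}\label{lem:section}
Let $f\colon A\to Q$ be an order-preserving map of finite posets such that $f^{-1}(Q_{\le q})$ is $(\ell(Q_{\le q})-1)$-connected for all $q\in Q$. Then $f$ has a right homotopy inverse, so it is onto in reduced homology.
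\end{lem}
\begin{proof}
A chain $c$ of $Q$ with top element $q$ has dimension at most $\ell(Q_{\le q})$. By (F3) there is a continuous map $s\colon Q\to A$ sending each such $c$ into $f^{-1}(Q_{\le q})$. Both $f\circ s$ and the identity send $c$ into the cone $Q_{\le q}$, so they are homotopic by (F3).
\end{proof}

\section{Face rings and their invariants}\label{sec:inv}

Let $P$ be a \emph{simplicial poset}: it has finite length and a minimum, and each $P_{\le p}$ is Boolean. By Lemma \ref{lem:low}, translative quotients of $P$ are simplicial too. Fix a field $\Bbbk$.

Let $X(P)$ consist of the order ideals $\bigcap_{t\in\tau}P_{\le t}$, where $\tau$ is a nonempty set of maximal elements. Each $\mathfrak a\in X(P)$ is a finite simplicial complex, with Stanley--Reisner ring $\Bbbk[\mathfrak a]$.

\begin{defi}[\cite{DD}]
The face ring $\mathcal R(P)$ consists of the families $(q_{\mathfrak a})_{\mathfrak a\in X(P)}$, with $q_{\mathfrak a}\in\Bbbk[\mathfrak a]$, that are compatible with the projections $\Bbbk[\mathfrak a]\to\Bbbk[\mathfrak b]$ for $\mathfrak b\subseteq\mathfrak a$. An automorphism $g$ of $P$ acts by $(gq)_{g\mathfrak a}=\omega^g(q_{\mathfrak a})$, where $\omega^g(x_v)=x_{gv}$.
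\end{defi}

It is easier to index by elements of $P$, as L\"u and Panov \cite{LP} do for finite posets. Let $T_p$ be the polynomial ring on the variables $x_v$, for $v$ an atom below $p$. For $p'\le p$, restrict from $T_p$ to $T_{p'}$ by setting the other variables to zero. For an order ideal $\mathfrak a$, let $L(\mathfrak a)$ be the ring of families $(q_p)_{p\in\mathfrak a}$, with $q_p\in T_p$, that are compatible with restriction.

\begin{lem}\label{lem:lim}
There is an isomorphism $\mathcal R(P)\cong L(P)$ under which the action becomes $(gq)_{gp}=\omega^g(q_p)$. For a finite simplicial complex, this ring is the Stanley--Reisner ring.
\end{lem}
\begin{proof}
Let $\mathfrak a$ be a finite simplicial complex. In an element of $L(\mathfrak a)$, a monomial with support $\sigma$ has the same coefficient in every $q_p$ with $p\supseteq\sigma$, namely its coefficient in $q_\sigma$. Thus restriction gives an isomorphism $\Bbbk[\mathfrak a]\to L(\mathfrak a)$. It commutes with passing to subcomplexes and with renaming variables.

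An element of $\mathcal R(P)$ is therefore a compatible choice of elements of the $L(\mathfrak a)$, $\mathfrak a\in X(P)$. These ideals cover $P$ and are closed under intersection, so such a choice glues to a unique element of $L(P)$.
\end{proof}

\begin{thm}\label{thm:inv}
If $G$ acts translatively on a simplicial poset $P$, then $\mathcal R(P)^G\cong\mathcal R(P/G)$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:low}, $x_v\mapsto x_{Gv}$ defines isomorphisms $\zeta_p\colon T_p\to T_{Gp}$. They commute with restriction and satisfy $\zeta_{gp}\circ\omega^g=\zeta_p$. So a family $(q_p)\in\prod_pT_p$ is invariant exactly when $\zeta_p(q_p)$ depends only on $Gp$. This identifies the ring of invariant families with $\prod_{Gp\in P/G}T_{Gp}$. The order relations of $P/G$ are precisely the images of those of $P$, so compatible families correspond to compatible families. Hence $L(P)^G\cong L(P/G)$.
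\end{proof}

\section{Decoupled actions}\label{sec:dec}

Let $H$ act translatively on a pure $n$-dimensional simplicial complex $\Sigma$. For a \emph{decoupled} action \cite{DD}, $H$ is a direct product $H_0\times\dots\times H_n$, and each facet $B$ can be listed as $b_0,\dots,b_n$ with $H_i=\stab(B\setminus b_i)$. The definition in \cite{DD} has further nondegeneracy conditions, which we do not need.

\begin{thm}\label{thm:dec}
For a decoupled action, $\Sigma/H$ is isomorphic to a subcomplex of $\Sigma$ that is a retract of $\Sigma$. If $\Sigma$ is homotopy Cohen--Macaulay, then so is $\overline{\Sigma/H}$.
\end{thm}
\begin{proof}
Choose one vertex in each vertex orbit, and let $r(v)$ be the chosen vertex in $Hv$. By Lemma \ref{lem:move}, $r$ agrees on each facet with some element of $H$. So $r(\sigma)\in H\sigma$ for every face $\sigma$, and $r$ is a cardinality-preserving retraction onto a subcomplex $\Sigma'$. As $r$ is constant on orbits, it induces an isomorphism $\Sigma/H\to\Sigma'$, with inverse $\sigma\mapsto H\sigma$.

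For $\sigma\in\Sigma'$, the map $r$ retracts $\Sigma_{>\sigma}$ onto $\Sigma'_{>\sigma}$. These posets have the same length, and a retract of a $j$-connected space is $j$-connected.
\end{proof}

\section{Semimatroids and their quotients}\label{sec:semi}

\subsection{Semimatroids}
A \emph{semimatroid} \cite{Ard,DR} consists of a finite-dimensional simplicial complex $\mathcal K$ on a possibly infinite vertex set $S$, and a function $\rho\colon\mathcal K\to\mathbb N$. The function restricts to a matroid rank function on each face, and for $X,Y\in\mathcal K$:
\begin{itemize}
\item[(CR1)] if $\rho(X)=\rho(X\cap Y)$, then $X\cup Y\in\mathcal K$;
\item[(CR2)] if $\rho(X)<\rho(Y)$, then $X\cup y\in\mathcal K$ for some $y\in Y\setminus X$.
\end{itemize}
Its rank is $d=\max\rho$. For $X\in\mathcal K$ put
\[
\cl(X)=\{s\in S\mid X\cup s\in\mathcal K,\ \rho(X\cup s)=\rho(X)\}.
\]
Let $\mathcal I=\{I\in\mathcal K\mid\rho(I)=|I|\}$ be the complex of \emph{independent sets}, and $\mathcal L=\{F\in\mathcal K\mid\cl(F)=F\}$ the poset of \emph{flats}.

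We recall the standard consequences of the axioms. By (CR1) and submodularity, $\cl$ is monotone. Adding the elements of $\cl(X)$ to $X$ one by one shows that $\cl(X)$ is a flat of rank $\rho(X)$. By monotonicity, for $F\in\mathcal L$ the poset $\mathcal L_{\le F}$ is the lattice of flats of the finite matroid on $F$. Finally, (CR2) applied to $\cl(I)$ and $J$ gives
\begin{equation}\label{eq:aug}
I,J\in\mathcal I,\ |I|<|J|\quad\Longrightarrow\quad I\cup y\in\mathcal I\ \text{ for some }y\in J\setminus I.
\end{equation}
So every independent set lies in a \emph{basis}, that is, an independent set of size $d$.

\subsection{Refined actions}
\begin{defi}[\cite{DD}]
A \emph{refined $G$-semimatroid} $\mathfrak S$ is an action of a free abelian group $G$ on $S$, preserving $\mathcal K$ and $\rho$, such that:
\begin{itemize}
\item the action on $\mathcal K$ is translative and has finitely many orbits;
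\item for some $k\in\mathbb N$, the stabilizer of each $X\in\mathcal K$ is a direct summand of $G$ of rank $k(d-\rho(X))$.
\end{itemize}
We write $\IS=\mathcal I/G$ and $\PS=\mathcal L/G$.
\end{defi}

Fix such an $\mathfrak S$. Taking $X=\emptyset$ shows that $G\cong\mathbb Z^{kd}$. For a basis $B$ we have $\stab(B)=0$, and we put
\[
H_B=\sum_{b\in B}\stab(B\setminus b).
\]
This sum is direct: applying a relation $\sum_b h_b=0$ to $b$ gives $h_bb=b$, so $h_b\in\stab(B)=0$. Each summand has rank $k$, so $H_B$ has finite index in $G$. It depends only on the orbit of $B$. The number of \cite{DD} is
\[
\delta=\delta_{\mathfrak S}=\operatorname{lcm}\{[G:H_B]\mid B\text{ a basis}\}.
\]
(It is first introduced there as the least common multiple of a longer list containing these indices. Any positive common multiple would do below.) All we use is that
\begin{equation}\label{eq:delta}
\delta G\subseteq H_B\qquad\text{for every basis }B.
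\end{equation}

\subsection{The finite model}
Let $\pi\colon S\to S/\delta G$ be the orbit map of the subgroup $\delta G$, and put
\[
M=\{\pi(I)\mid I\in\mathcal I\},\qquad \Gamma=G/\delta G\cong(\mathbb Z/\delta\mathbb Z)^{kd}.
\]

\begin{thm}\label{thm:model}
The complex $M$ is the independence complex of a finite matroid of rank $d$. The group $\Gamma$ acts translatively on it, and $GI\mapsto\Gamma\pi(I)$ is an isomorphism $\IS\to M/\Gamma$.
\end{thm}
\begin{proof}
The set $S/\delta G$ is finite because $S/G$ and $\Gamma$ are. The elements of any $I\in\mathcal I$ lie in distinct $G$-orbits. Hence $\pi$ is injective on $I$, and $\Gamma$ acts translatively on $M$.

Suppose $|\pi(I)|<|\pi(J)|$ with $I,J\in\mathcal I$, and take $y$ as in \eqref{eq:aug}. Then $\pi(I)\cup\pi(y)\in M$, and $\pi(y)\in\pi(J)\setminus\pi(I)$ because $\pi$ is injective on $I\cup y$. So $M$ is a matroid, of rank $d$.

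The map $\IS\to M/\Gamma$ is onto and order-preserving. It remains to show that $\Gamma\pi(I)\le\Gamma\pi(J)$ implies $GI\le GJ$. After translating $I$ we may assume $\pi(I)\subseteq\pi(J)$. Then for each $b\in I$ there is $g_b\in\delta G$ with $g_bb\in J$. Extend $I$ to a basis $B$, and put $g_b=0$ for $b\in B\setminus I$. All $g_b$ lie in $H_B$ by \eqref{eq:delta}. Lemma \ref{lem:move} gives $h\in G$ with $hb=g_bb$ for all $b\in B$, and so $hI\subseteq J$.
\end{proof}

\subsection{Quotients of independence complexes}

\begin{thm}\label{thm:I}
Let $\mathfrak S$ be a refined $G$-semimatroid, and let $\delta_{\mathfrak S}$ be invertible in $R$. Then $\overline{\IS}$ is Cohen--Macaulay over $R$.
\end{thm}
\begin{proof}
Intervals of $\IS$ are Boolean by Lemma \ref{lem:low}, so by (F2) only the posets $(\IS)_{>GI}$, $I\in\mathcal I$, need checking. Such a poset has length at most $d-|I|-1$. By Theorem \ref{thm:model} and Lemma \ref{lem:transfer}, its reduced homology is a quotient of that of $M_{>\pi(I)}$. Now (F1) gives
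\begin{equation}\label{eq:van}
\widetilde H_i\bigl((\IS)_{>GI};R\bigr)=0\qquad\text{for }i<d-|I|-1.
\end{equation}
This is the required vanishing.
\end{proof}

\begin{cor}
The ring $\mathcal R(\IS)\cong\mathcal R(\mathcal I)^G$ is isomorphic to $\Bbbk[M]^\Gamma$. It is Cohen--Macaulay if $\delta_{\mathfrak S}\neq0$ in $\Bbbk$.
\end{cor}
\begin{proof}
The isomorphisms follow from Theorems \ref{thm:inv} and \ref{thm:model} and Lemma \ref{lem:lim}. The ring $\Bbbk[M]$ is Cohen--Macaulay by (F1) and Reisner's criterion \cite{Reisner}. By Hochster and Eagon \cite{HE}, the invariants of a Cohen--Macaulay ring under a finite group of invertible order form a Cohen--Macaulay ring.
\end{proof}

\subsection{Quotients of posets of flats}

\begin{thm}\label{thm:P}
Let $\mathfrak S$ be a refined $G$-semimatroid, and let $\delta_{\mathfrak S}$ be invertible in $R$. Then $\overline{\PS}$ is Cohen--Macaulay over $R$.
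\end{thm}
\begin{proof}
By Lemma \ref{lem:low}, intervals of $\PS$ are isomorphic to intervals of $\mathcal L$, and (F2) covers these. It remains to treat $Q=(\PS)_{>GF}$ for $F\in\mathcal L$. Choose an independent set $\beta\subseteq F$ of size $\rho(F)$, and consider the order-preserving map
\[
f\colon(\IS)_{>G\beta}\to Q,\qquad GI\mapsto G\cl(I).
\]

Let $q\in Q$, say $q=GF'$ with $F'\supsetneq F$. The condition $G\cl(I)\le q$ says that some translate of $I$ lies in $F'$. So Lemma \ref{lem:low}, applied to $\mathcal K_{\le F'}$, gives
\[
f^{-1}(Q_{\le q})\cong\{I\in\mathcal I\mid\beta\subsetneq I\subseteq F'\}.
\]
This poset is $(\rho(F')-\rho(F)-2)$-connected, by (F1) for the matroid on $F'$. Since $\ell(Q_{\le q})\le\rho(F')-\rho(F)-1$, Lemma \ref{lem:section} shows that $f$ is onto in reduced homology. By \eqref{eq:van}, $\widetilde H_i(Q;R)=0$ for $i<d-\rho(F)-1$. As $\ell(Q)\le d-\rho(F)-1$, we are done.
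\end{proof}

\begin{rem}
Theorems \ref{thm:I} and \ref{thm:P} cover every field whose characteristic is $0$ or does not divide $\delta_{\mathfrak S}$. The property $CM(\delta_{\mathfrak S})$ in \cite{DD} is worded for rings with such a characteristic, but it has to be read for fields. Indeed, the example below, which is also discussed in \cite{DD}, is not Cohen--Macaulay over $\mathbb Z$.
\end{rem}

\section{An application to arrangements}\label{sec:ex}

\begin{ex}
Consider the toric arrangement with characters
\[
a_1=(1,0,0),\quad a_2=(1,5,0),\quad a_3=(1,0,5),\quad a_4=(3,5,5).
\]
Its semimatroid has ground set $\{1,2,3,4\}\times\mathbb Z$, where $(i,j)$ stands for the hyperplane $a_i\cdot z=j$. The group $G=\mathbb Z^3$ acts by $g(i,j)=(i,j+a_i\cdot g)$, and $\delta_{\mathfrak S}=5$ \cite[Section 9]{DD}.

The $a_i$ are primitive, and any three are linearly independent. So $M$ is the uniform matroid $U_{3,4}$ with each element replaced by five parallel copies, indexed by $\mathbb Z/5\mathbb Z$. The group $\Gamma$ acts through its first coordinate, and a generator of this $\mathbb Z/5\mathbb Z$ shifts the four parallel classes by $1,1,1,3$.

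The action of $\mathbb Z/5\mathbb Z$ is translative and free on vertices, hence free on $\overline M$. By (F1), $\overline M$ is simply connected, so it is the universal cover of $\overline{\IS}$. Therefore $\pi_1(\overline{\IS})\cong\mathbb Z/5\mathbb Z$. This recovers by hand the torsion in $H_1(\overline{\IS};\mathbb Z)$ found by computer in \cite[Section 8]{PP}.
\end{ex}

\end{document}
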